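\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}

\title[A short construction of the polymer in L\'evy noise]{A short construction of the continuum directed polymer in L\'evy noise}
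\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berger and Lacoin which constructs the continuum directed polymer in a space-time L\'evy noise, in every dimension and under the original assumptions. The small jumps of the noise are controlled by Jensen's inequality, and the large ones by a first moment count. Besides these, we use only Mecke's equation and textbook facts on martingales and weak convergence. A variant of the argument reaches the weaker condition on small jumps found later by Berger, Chong and Lacoin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the construction of the continuum directed polymer in L\'evy noise, which is due to Berger and Lacoin~\cite{BL}. We prove their main theorem in full, starting from the definition of the model. We first recall where the model comes from and how the theorem has been proved so far.

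\subsection{The continuum polymer}

A directed polymer is a random walk whose law is reweighted by a random space-time environment. If the strength of the disorder is sent to zero at a suitable rate as the length of the walk grows, the model may have a scaling limit in which disorder is still present. In dimension one and for an environment with light tails, this limit is the polymer in Gaussian white noise of Alberts, Khanin and Quastel~\cite{AKQ}. For an environment with a power-law tail of exponent $\alpha<\min(2,1+\frac2d)$, it is a Brownian motion reweighted by an $\alpha$-stable noise~\cite{BLdisc}.

The latter object is defined in~\cite{BL}, for a general L\'evy noise with positive jumps, by deleting the jumps smaller than $a$ and letting $a$ go to zero. Two things can go wrong. The small jumps may drive the partition function to zero, and very large jumps located far from the origin may make it infinite.

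\subsection{The existing proofs}

\subsubsection*{Small jumps}
The issue here is the uniform integrability of a martingale, whose second moment is infinite when $d\ge2$. In \cite[\S4.2--4.4 and Appendix~C]{BL}, the partition function is restricted by a constraint on every subset of the atoms visited by the path. Its first two moments are then estimated through comparisons between multiple integrals. An alternative due to Chong, recorded in \cite[\S4.4]{BL}, is to import an $\bbL_p$ bound from Saint Loubert Bi\'e's theory of the stochastic heat equation~\cite{SLB}. Berger, Chong and Lacoin~\cite{BCL} obtain sharper moment bounds from decoupling inequalities and an iterative partition of the domain of integration. More recently, Gomez~\cite{Go} has developed $\bbL_p$ estimates for general heavy-tailed chaos expansions, when the large jumps have a moment of order greater than one.

\subsubsection*{Large jumps}
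The optimal assumption is a logarithmic moment, under which the partition function need not have any finite positive moment. Finiteness is proved in \cite[\S4.5]{BL} by comparing energy and entropy. The atoms are sorted into scales, and each scale is treated by covering space-time with cylinders and applying the Borel--Cantelli lemma. This result is quoted in~\cite{BCL}, and we know of no other proof.

\section{Model and results}

\subsection{The polymer with truncated noise}

Fix $d\ge1$ and $T,\beta>0$. Let $\gl$ be a measure on $(0,\infty)$ with $\gl([a,\infty))<\infty$ for all $a>0$, and let $\go$ be a Poisson process, with law $\bbP$, on
\[
\X:=(0,T)\times\R^d\times(0,\infty),\qquad\text{with intensity }\ \nu:=\dd t\otimes\dd x\otimes\gl(\dd v).
\]
We call $v$ the \emph{mark} of the atom $(t,x,v)$. Set $\mu:=\int_{[1,\infty)}v\,\gl(\dd v)\in[0,\infty]$. For $a\in(0,1]$ the truncated noise is
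\[
\xi^{(a)}:=\sum_{(t,x,v)\in\go}v\,\ind_{\{v\ge a\}}\,\delta_{(t,x)}-\kappa_a\,\dd t\,\dd x,
\qquad \kappa_a:=\int_{[a,1)}v\,\gl(\dd v).
\]

Let $\bQ$ be the law of a standard $d$-dimensional Brownian motion $B$ on the space $C_0([0,T])$ of continuous paths started at $0$, with the supremum norm. We write $\cB$ for the bounded measurable functions on this space, $\cC\subset\cB$ for the continuous ones, and $\cB_b\subset\cB$ for those with bounded support. Let $\rho_t(x):=(2\pi t)^{-d/2}e^{-\|x\|^2/(2t)}$. For $0<t_1<\dots<t_k<T$ and $x_1,\dots,x_k\in\R^d$, set
\[
\varrho(\bt,\bx,f):=\bQ\big[f\,\big|\,B_{t_1}=x_1,\dots,B_{t_k}=x_k\big]\prod_{i=1}^k\rho_{t_i-t_{i-1}}(x_i-x_{i-1}).
\]
Here and below $t_0=0$ and $x_0=0$, and the conditional law is the usual one, built from Brownian bridges. The partition function is
\begin{equation}\label{defZ}
\cZ^{\go,a}_{T,\beta}(f):=\bQ(f)+\sum_{k\ge1}\beta^k\int_{0<t_1<\dots<t_k<T}\int_{(\R^d)^k}\varrho(\bt,\bx,f)\prod_{i=1}^k\xi^{(a)}(\dd t_i,\dd x_i).
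\end{equation}
We write $\cZ^{\go,a}_{T,\beta}$ when $f\equiv1$, and define the polymer measure by $\bQ^{\go,a}_{T,\beta}(f):=\cZ^{\go,a}_{T,\beta}(f)/\cZ^{\go,a}_{T,\beta}$. That these definitions make sense in the situations considered below is part of what we prove.

\subsection{The convergence theorem}

The assumption on the large jumps is
\begin{equation}\label{large}
\int_{[1,\infty)}(\log v)^{d/2}\,\gl(\dd v)<\infty,
\end{equation}
and the assumption on the small jumps is
\begin{equation}\label{small}
\begin{cases}
\int_{(0,1)}v^2\,\gl(\dd v)<\infty&\text{if }d=1,\\[2pt]
\int_{(0,1)}v^p\,\gl(\dd v)<\infty\ \text{ for some }p<1+\frac2d&\text{if }d\ge2.
\end{cases}
\end{equation}

\begin{theorem}[{Berger and Lacoin \cite[\S2.2]{BL}}]\label{thm:main}
Assume \eqref{small}.
\begin{itemize}
\item[(i)] For each $f\in\cB_b$, almost surely, $\cZ^{\go,a}_{T,\beta}(f)$ has a finite limit $\cZ^{\go}_{T,\beta}(f)$ as $a\to0$. The limit is almost surely positive if $f\ge0$ and $\bQ(f)>0$.
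\item[(ii)] If \eqref{large} holds, the same is true for each $f\in\cB$. In particular $\cZ^{\go}_{T,\beta}:=\lim_{a\to0}\cZ^{\go,a}_{T,\beta}$ belongs to $(0,\infty)$ almost surely.
\item[(iii)] If $\mu<\infty$, the convergence takes place in $\bbL_1$ for each $f\in\cB$. If $\mu=\infty$, convergence in $\bbL_1$ fails whenever $f\ge0$ and $\bQ(f)>0$.
\item[(iv)] If \eqref{large} holds, there is a random probability measure $\bQ^{\go}_{T,\beta}$ on $C_0([0,T])$ such that, almost surely, for all $f\in\cC$ simultaneously,
\[
\lim_{a\to0}\bQ^{\go,a}_{T,\beta}(f)=\bQ^{\go}_{T,\beta}(f)=\cZ^{\go}_{T,\beta}(f)/\cZ^{\go}_{T,\beta}.
\]
\end{itemize}
\end{theorem}

With one more argument, the method also gives the sufficient condition of \cite[Theorem~2.1]{BCL}.

\begin{theorem}\label{thm:log}
When $d\ge2$, Theorem~\ref{thm:main} remains true if \eqref{small} is replaced by
\begin{equation}\label{logcond}
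\int_{(0,1)}v^{1+\frac2d}\,|\log v|\,\gl(\dd v)<\infty.
\end{equation}
\end{theorem}

\begin{rem}
The stable measure $\gl(\dd v)=\alpha v^{-1-\alpha}\dd v$ satisfies \eqref{large} and \eqref{small} when $0<\alpha<\min(2,1+\frac2d)$. The statement for stable noise in \cite[\S2.1]{BL} adds that the limit is zero when $d\ge3$ and $1+\frac2d\le\alpha<2$. This is independent of Theorem~\ref{thm:main}, and we prove it in Appendix~\ref{app}.
\end{rem}

\subsection{Discussion of the method and of its sources}

The partition function is a sum of positive weights $w(\sigma)$ over finite sets $\sigma$ of atoms. The proof of Theorem~\ref{thm:main} contains two estimates on this sum.

\smallskip
\textit{a) Small jumps.} For $p\in(1,2]$, the $p$-th moment of the normalized sum is at most $\E[\sum_\sigma w(\sigma)^p]$. This takes a few lines, treats all dimensions together, and needs no constraint on the paths, stochastic integral or decoupling. The recipe is size-biasing followed by Jensen's inequality and the subadditivity of $x\mapsto x^{p-1}$. It is well known for branching processes (see Hardy and Harris~\cite{HH}). It also starts the moment estimates of Lacoin and Sohier~\cite{LS} and Viveros~\cite{Vi} for discrete models with heavy tails. Our observation is that, in the present setting, Mecke's equation carries out the size-biasing and leaves an explicit integral.

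\smallskip
\textit{b) Large jumps.} We keep from \cite{BL} the idea of bounding the energy of a path by a fraction of its entropy. To do so we rank the atoms of the path by decreasing mark, as Hambly and Martin~\cite{HM} and Berger and Torri~\cite{BT} do in last-passage percolation with heavy tails. One first moment computation then handles all ranks and all scales at once.

\smallskip
\textit{c) The remaining steps.} The representation as a sum, the martingale property, the use of a $0$--$1$ law and the proof of tightness by a maximal inequality all come from~\cite{BL}. We reprove them in the form we need. As in~\cite{BCL} we condition on the large jumps, which avoids any exchange of limits. For Theorem~\ref{thm:log} we return to the idea of a restricted partition function, used in \cite{BL} following Berestycki~\cite{Be}, but we constrain only pairs of atoms.

\subsection{Organisation of the paper}

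Section~\ref{sec:prelim} contains the identities on which everything rests. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:log} and the appendix are complements and are not used in that proof.

\medskip\noindent
\textbf{Notation.} From now on we drop $\go$, $T$ and $\beta$, and write $\cZ^a(f)$, $\cZ(f)$ and $\bQ^a$. For an interval $I\subset(0,\infty)$, we let $\go_I$ be the set of atoms with mark in $I$, and we set
\[
c_I:=\exp\Big(\beta T\int_I v\,\gl(\dd v)\Big).
\]

\section{Preliminaries: chains and their weights}\label{sec:prelim}

\subsection{Mecke's equation}

A \emph{chain} is a finite, possibly empty, subset $\sigma$ of $\X$ whose points have distinct times. We list them as $(t_i,x_i,v_i)_{i=1}^{|\sigma|}$ in order of increasing time. Almost surely all finite subsets of $\go$ are chains, and a sum over $\sigma\subset\go_I$ always runs over finite subsets.

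Let $\cP_I$ be the set of chains with marks in $I$. Let $m$ be the measure on chains which gives mass one to $\emptyset$ and which, on chains with $k$ points, is $\nu^{\otimes k}$ restricted to $\{t_1<\dots<t_k\}$. The multivariate Mecke equation \cite[Theorem~4.4]{LP}, summed over $k$, states that for measurable $F\ge0$
\begin{equation}\label{mecke}
\E\Big[\sum_{\sigma\subset\go_I}F(\sigma,\go_I)\Big]=\int_{\cP_I}\E\big[F(\sigma,\go_I\cup\sigma)\big]\,m(\dd\sigma).
\end{equation}

\subsection{Averaging out atoms}

The weight of a chain is
\[
w(\sigma,f):=\varrho(\bt,\bx,f)\prod_{i=1}^{|\sigma|}\beta v_i,\qquad w(\emptyset,f):=\bQ(f),\qquad w(\sigma):=w(\sigma,1).
\]
Pinning the Brownian motion at additional times, and then integrating over its positions at these times, has no effect. So if $(\bt,\bx)\cup(\mathbf s,\mathbf y)$ denotes the union of two families of space-time points, arranged in time order, we have
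\begin{equation}\label{CK}
\int_{0<s_1<\dots<s_\ell<T}\int_{(\R^d)^\ell}\varrho\big((\bt,\bx)\cup(\mathbf s,\mathbf y),f\big)\,\dd\mathbf y\,\dd\mathbf s=\frac{T^\ell}{\ell!}\,\varrho(\bt,\bx,f).
\end{equation}

\begin{lemma}
For any fixed chain $\tau$ and any non-negative $f\in\cB$,
\begin{equation}\label{average}
\E\Big[\sum_{\tau'\subset\go_I}w(\tau\cup\tau',f)\Big]=c_I\,w(\tau,f).
\end{equation}
For any measurable $g\ge0$ on $\cP_I$,
\begin{equation}\label{subchains}
\int_{\cP_I}w(\sigma)\sum_{\tau\subset\sigma}g(\tau)\,m(\dd\sigma)=c_I\int_{\cP_I}w(\tau)g(\tau)\,m(\dd\tau).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mecke} and \eqref{CK}, the terms of \eqref{average} with $|\tau'|=\ell$ contribute $w(\tau,f)(\beta T\int_Iv\,\gl(\dd v))^\ell/\ell!$, and we sum over $\ell$. By \eqref{mecke}, the left-hand side of \eqref{subchains} equals
\[
\E\Big[\sum_{\tau\subset\go_I}g(\tau)\sum_{\tau'\subset\go_I\setminus\tau}w(\tau\cup\tau')\Big].
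\]
We apply \eqref{mecke} to the sum over $\tau$, and then \eqref{average}.
\end{proof}

\subsection{The partition function as a sum over chains}

\begin{lemma}
Let $f\in\cB$. If $\sum_{\sigma\subset\go_{[a,\infty)}}w(\sigma,|f|)<\infty$, then \eqref{defZ} converges absolutely and
\begin{equation}\label{sum}
\cZ^a(f)=e^{-\beta T\kappa_a}\sum_{\sigma\subset\go_{[a,\infty)}}w(\sigma,f).
\end{equation}
\end{lemma}

\begin{proof}
Split each factor $\xi^{(a)}$ in \eqref{defZ} into its atomic and Lebesgue parts. By \eqref{CK}, the terms which use exactly the atoms of $\sigma$ and $\ell$ Lebesgue factors add up to $w(\sigma,f)(-\beta T\kappa_a)^\ell/\ell!$. Summing over $\ell$ and $\sigma$ gives \eqref{sum}. The same computation with $|f|$ and $+\kappa_a$ proves absolute convergence, and so justifies the rearrangement.
\end{proof}

If $f\in\cB_b$, only atoms in a bounded region contribute to \eqref{sum}, so the sum almost surely has finitely many non-zero terms. For any non-negative $f\in\cB$, we take \eqref{sum} as the definition of $\cZ^a(f)\in[0,\infty]$. This agrees with the definition by monotone limits in~\cite{BL}, and shows that $A\mapsto\cZ^a(\ind_A)$ is a non-zero positive measure.

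\subsection{Martingales}

\begin{lemma}\label{lem:mart}
Let $f\in\cB$ be non-negative, with $\cZ^1(f)<\infty$ almost surely. Then, almost surely, $\cZ^a(f)$ is finite for all $a\in(0,1]$ and has a finite limit $\cZ(f)$ as $a\to0$. Moreover, for $\gep>0$,
\begin{equation}\label{doob}
\bbP\Big(\sup_{a\in(0,1]}\cZ^a(f)>\gep\Big)\le\E\big[1\wedge(\cZ^1(f)/\gep)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $a'<a\le1$. Split each chain of $\go_{[a',\infty)}$ into $\tau\subset\go_{[a,\infty)}$ and $\tau'\subset\go_{[a',a)}$. These two processes are independent and $c_{[a',a)}=e^{\beta T(\kappa_{a'}-\kappa_a)}$, so \eqref{average} gives
\[
\E\big[\cZ^{a'}(f)\,\big|\,\go_{[a,\infty)}\big]=\cZ^a(f).
\]
Thus, conditionally on $\go_{[1,\infty)}$, the process $\cZ^a(f)$ is a non-negative martingale as $a$ decreases, with finite mean $\cZ^1(f)$. The sum in \eqref{sum} is then finite for $a=1/n$, $n\ge1$, hence for all $a$. By dominated convergence $a\mapsto\cZ^a(f)$ is left-continuous, that is, right-continuous in the direction in which the martingale runs. We conclude by applying Doob's convergence theorem and maximal inequality conditionally on $\go_{[1,\infty)}$.
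\end{proof}

We also need partition functions with bounded marks. For $0<a<b<\infty$ and non-negative $f\in\cB$, set
\[
W^{a,b}(f):=\frac1{c_{[a,b)}}\sum_{\sigma\subset\go_{[a,b)}}w(\sigma,f),\qquad W^{a,b}:=W^{a,b}(1).
\]
By the same proof, $W^{a,b}(f)$ is a martingale as $a$ decreases, with mean $\bQ(f)$. Its almost sure limit $W^{0,b}(f)$ depends only on $\go_{(0,b)}$. Keeping only the chains of $\go_{[a,b)}$ in \eqref{sum} and letting $a\to0$, we get, for $f$ as in Lemma~\ref{lem:mart},
\begin{equation}\label{compare}
\cZ(f)\ge
\begin{cases}
e^{-\beta T\kappa_b}\,W^{0,b}(f)&\text{if }b\le1,\\
c_{[1,b)}\,W^{0,b}(f)&\text{if }b>1.
\end{cases}
\end{equation}

\section{Construction of the polymer: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Organization of the section}

The proof has four steps.

\smallskip\noindent
\textit{First step.} We control the small jumps in Section~\ref{sec:small}. Assumption \eqref{small} is used nowhere else.

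\begin{proposition}\label{prop:small}
Under \eqref{small}, for every $q\ge1$ the family $(W^{a,b})_{0<a<b\le q}$ is uniformly integrable.
\end{proposition}

\noindent
\textit{Second step.} We control the large jumps in Section~\ref{sec:large}.

\begin{proposition}\label{prop:large}
Under \eqref{large}, $\cZ^1<\infty$ almost surely.
\end{proposition}

\noindent
\textit{Third and fourth steps.} We deduce items (i)--(iii) in Section~\ref{sec:limit}, and item (iv) in Section~\ref{sec:measure}.

\subsection{Small jumps: proof of Proposition~\ref{prop:small}}\label{sec:small}

\begin{lemma}\label{lem:Lp}
For $p\in(1,2]$ and $0<a<b<\infty$,
\[
\E\big[(W^{a,b})^p\big]\le\int_{\cP_{[a,b)}}w(\sigma)^p\,m(\dd\sigma).
\]
\end{lemma}

\begin{proof}
Let $I=[a,b)$, and set $Y(\eta):=\sum_{\sigma\subset\eta}w(\sigma)$, so that $W^{a,b}=Y(\go_I)/c_I$. For a fixed chain $\sigma$, \eqref{average} gives $\E[Y(\go_I\cup\sigma)]=c_I\sum_{\tau\subset\sigma}w(\tau)$. The function $x\mapsto x^{p-1}$ is concave and subadditive, so
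\begin{equation}\label{jensen}
\E\big[Y(\go_I\cup\sigma)^{p-1}\big]\le c_I^{p-1}\sum_{\tau\subset\sigma}w(\tau)^{p-1}.
\end{equation}
Write $Y(\go_I)^p=\sum_{\sigma\subset\go_I}w(\sigma)Y(\go_I)^{p-1}$. By \eqref{mecke}, \eqref{jensen} and \eqref{subchains} with $g=w^{p-1}$,
\[
\E\big[Y(\go_I)^p\big]=\int_{\cP_I}w(\sigma)\,\E\big[Y(\go_I\cup\sigma)^{p-1}\big]\,m(\dd\sigma)\le c_I^p\int_{\cP_I}w(\tau)^p\,m(\dd\tau).\qedhere
\]
\end{proof}

By \eqref{small} we can choose $p\in(1,2]$ such that $\gamma:=\frac d2(p-1)<1$ and $\int_{(0,q)}v^p\gl(\dd v)<\infty$ (take $p=2$ if $d=1$). We have
\begin{equation}\label{rhop}
\int_{\R^d}\rho_t(x)^p\,\dd x=p^{-d/2}(2\pi t)^{-\gamma}\le t^{-\gamma}.
\end{equation}
For $\theta>0$, every chain satisfies $1\le e^{\theta T}\prod_ie^{-\theta(t_i-t_{i-1})}$. Integrating over the increments of the chain, we obtain
\[
\int_{\cP_{(0,q)}}w^p\,\dd m\le e^{\theta T}\sum_{k\ge0}\Big(\beta^p\int_{(0,q)}v^p\,\gl(\dd v)\int_0^\infty e^{-\theta t}t^{-\gamma}\,\dd t\Big)^k.
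\]
Since $\gamma<1$, the series converges for $\theta$ large. By Lemma~\ref{lem:Lp} the family $(W^{a,b})_{0<a<b\le q}$ is bounded in $\bbL_p$, hence uniformly integrable.\qed

\subsection{Large jumps: proof of Proposition~\ref{prop:large}}\label{sec:large}

In this subsection all chains are subsets of $\go_{[1,\infty)}$. Set
\[
L(\sigma):=\sum_{i=1}^{|\sigma|}\|x_i-x_{i-1}\|,\qquad r(v):=\sqrt{1+\log v},\qquad K:=\sqrt{8T}.
\]
Call a non-empty chain \emph{short} if $L(\sigma)\le K|\sigma|\min_ir(v_i)$. A short chain satisfies
\[
\prod_{i=1}^{|\sigma|}e^{K-\|x_i-x_{i-1}\|/r(v_i)}\ge1.
\]
So by \eqref{mecke} the expected number of short chains is at most
\[
\sum_{k\ge1}\frac{T^k}{k!}\Big(e^K\int_{\R^d}e^{-\|x\|}\,\dd x\int_{[1,\infty)}r(v)^d\,\gl(\dd v)\Big)^k,
\]
which is finite by \eqref{large}. The union $\Sigma$ of all short chains is therefore almost surely finite. Let $C(\go)<\infty$ be the product of its marks.

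Now let $\sigma$ be any chain, and rank the atoms of $\sigma\setminus\Sigma$ by their marks $v_{(1)}\ge v_{(2)}\ge\cdots$. The first $j$ of them form a chain $\sigma_j$ which is not short. With the triangle inequality, this gives
\[
Kj\,r(v_{(j)})<L(\sigma_j)\le L(\sigma).
\]
Using $\sum_jj^{-2}\le2$ and then the Cauchy--Schwarz inequality, we deduce that
\[
\sum_j\log v_{(j)}\le\frac{2L(\sigma)^2}{K^2}=\frac{L(\sigma)^2}{4T}\le\sum_{i=1}^{|\sigma|}\frac{\|x_i-x_{i-1}\|^2}{4(t_i-t_{i-1})}.
\]
The marks of $\sigma\cap\Sigma$ have product at most $C(\go)$. Since $e^{\|x\|^2/(4t)}\rho_t(x)=2^{d/2}\rho_{2t}(x)$, it follows that
\[
\cZ^1=\sum_{\sigma\subset\go_{[1,\infty)}}w(\sigma)\le C(\go)\sum_{\sigma\subset\go_{[1,\infty)}}\prod_{i=1}^{|\sigma|}2^{d/2}\beta\,\rho_{2(t_i-t_{i-1})}(x_i-x_{i-1}).
\]
By \eqref{mecke} the last sum has expectation $\exp\big(2^{d/2}\beta T\gl([1,\infty))\big)$, so it is almost surely finite.\qed

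\subsection{The limiting partition function: proof of (i)--(iii)}\label{sec:limit}

By linearity we may assume that $f\ge0$.

\smallskip\noindent
\textit{Existence.} We have $\cZ^1(f)<\infty$ almost surely if $f\in\cB_b$. Under \eqref{large} this holds for every $f\in\cB$, by Proposition~\ref{prop:large}. In both cases Lemma~\ref{lem:mart} provides the finite limit $\cZ(f)$.

\smallskip\noindent
\textit{Positivity.} Since $W^{a,b}(f)\le\|f\|_\infty W^{a,b}$, Proposition~\ref{prop:small} shows that
\begin{equation}\label{mean}
\E\big[W^{0,b}(f)\big]=\bQ(f)\qquad\text{for all }b>0,
\end{equation}
and that the limits $(W^{0,b}(f))_{b\le1}$ are uniformly integrable. Suppose that $\bQ(f)>0$. Uniformly integrable variables cannot carry a fixed positive mean on events of arbitrarily small probability, so $\inf_{b\le1}\bbP(W^{0,b}(f)>0)>0$. Hence the event
\[
A:=\big\{W^{0,1/n}(f)>0\text{ for infinitely many }n\big\}
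\]
has positive probability. It is a tail event for the independent sequence $(\go_{[1/(n+1),1/n)})_{n\ge1}$, so $\bbP(A)=1$. On $A$ we have $\cZ(f)>0$ by \eqref{compare}. This proves (i) and (ii).

\smallskip\noindent
\textit{Convergence in $\bbL_1$.} By \eqref{average}, $\E[\cZ^a(f)]=e^{\beta T\mu}\bQ(f)$ for all $a$. If $\mu=\infty$ and $\bQ(f)>0$, these variables are not in $\bbL_1$. If $\mu<\infty$, then \eqref{large} holds, and \eqref{compare} and \eqref{mean} give
\[
\E[\cZ(f)]\ge\lim_{b\to\infty}c_{[1,b)}\bQ(f)=e^{\beta T\mu}\bQ(f).
\]
This is an equality by Fatou's lemma, and Scheff\'e's lemma yields (iii).\qed

\subsection{The limiting measure: proof of (iv)}\label{sec:measure}

Let $\cK_N$ be the compact set of paths $\varphi\in C_0([0,T])$ such that $\|\varphi(t)-\varphi(s)\|\le N|t-s|^{1/4}$ for all $s,t$. A Brownian motion pinned at finitely many points belongs almost surely to $\bigcup_N\cK_N$. Hence $\cZ^1(\ind_{\cK_N^c})\to0$ almost surely, by Proposition~\ref{prop:large} and dominated convergence in \eqref{sum}. By \eqref{doob},
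\[
\lim_{N\to\infty}\ \sup_{a\in(0,1]}\cZ^a(\ind_{\cK_N^c})=0
\]
in probability, and so almost surely by monotonicity in $N$. As $\cZ^a\to\cZ>0$, the family $(\bQ^a)_{a\le a_0}$ is almost surely tight for some $a_0=a_0(\go)>0$.

Fix a countable subset of $\cC$ which separates probability measures, for instance the sines and cosines of the finite sums $\sum_ju_j\cdot\varphi(s_j)$ with $u_j$ and $s_j$ rational. By (ii), almost surely, $\bQ^a(f)$ converges for all $f$ in this subset. So $\bQ^a$ has at most one weak limit point as $a\to0$, and by Prokhorov's theorem it converges to a probability measure $\bQ^{\go}_{T,\beta}$. On the same event, for all $f\in\cC$, we have $\cZ^a(f)=\cZ^a\,\bQ^a(f)\to\cZ\,\bQ^{\go}_{T,\beta}(f)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The borderline exponent: proof of Theorem~\ref{thm:log}}\label{sec:log}

It is enough to prove the conclusion of Proposition~\ref{prop:small} under \eqref{logcond}. Let $p:=1+\frac2d\le2$, fix $q\ge1$, and note that $V:=\int_{(0,q)}v^2\gl(\dd v)<\infty$. For $0<\gep\le T/q^2$, with the convention $v_0:=q$, define
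\[
\cG:=\big\{\sigma\in\cP_{(0,q)}\ :\ t_j-t_i\ge\gep v_iv_j\ \text{ for all }0\le i<j\le|\sigma|\big\}.
\]
Let $\widehat W^{a,b}$ be defined like $W^{a,b}$, with the sum restricted to $\cG$. We show that, for $0<a<b\le q$,
\begin{equation}\label{twobounds}
\E\big[W^{a,b}-\widehat W^{a,b}\big]\le\gep\,(\beta qV+\beta^2TV^2),
\qquad
\E\big[(\widehat W^{a,b})^p\big]\le\int_\cG w^p\,\dd m<\infty.
\end{equation}
As $\gep$ is arbitrary, the family $(W^{a,b})$ is then approximated uniformly in $\bbL_1$ by families bounded in $\bbL_p$, and so it is uniformly integrable.

\subsection{The two moment bounds}

A chain outside $\cG$ contains a single atom with $t<\gep qv$, or a pair of atoms with $|t-t'|<\gep vv'$. Let $g$ be the indicator of such singletons and pairs. By \eqref{mecke} and \eqref{subchains}, $\E[W^{a,b}-\widehat W^{a,b}]\le\int_{\cP_{(0,q)}}wg\,\dd m$. The singletons contribute at most $\gep\beta qV$ and the pairs at most $\gep\beta^2TV^2$.

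Next, $(\widehat W^{a,b})^p\le\widehat W^{a,b}(W^{a,b})^{p-1}$, so the proof of Lemma~\ref{lem:Lp} applies with $\sigma$ restricted to $\cG$. Every subset of a chain of $\cG$ is in $\cG$. We can therefore use \eqref{subchains} with $g=w^{p-1}\ind_\cG$, which gives the bound $\int_\cG w^p\,\dd m$.

\subsection{Finiteness of the integral}

We integrate over space using \eqref{rhop}, where now $\gamma=1$. For fixed marks $v_1,\dots,v_k$, we claim that the remaining time integral satisfies
\begin{equation}\label{timeint}
\int_{0<t_1<\dots<t_k<T}\ind_\cG\,\prod_{i=1}^k\frac{\dd t_i}{t_i-t_{i-1}}\le\prod_{i=1}^k2\log\frac{T}{\gep v_i^2}.
\end{equation}
Let $v_j$ be the smallest of these marks. On $\cG$, the time $t_j$ is at distance at least $\gep v_j^2$ from its neighbours. If $j<k$, the identity
\[
\frac1{(t_j-t_{j-1})(t_{j+1}-t_j)}=\frac1{t_{j+1}-t_{j-1}}\Big(\frac1{t_j-t_{j-1}}+\frac1{t_{j+1}-t_j}\Big)
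\]
shows that the integral of its left-hand side over $t_j$ is at most $2\log(T/(\gep v_j^2))/(t_{j+1}-t_{j-1})$. If $j=k$, the integral of $1/(t_k-t_{k-1})$ is at most $\log(T/(\gep v_k^2))$. In both cases we are left with the same integral for the other $k-1$ atoms, and \eqref{timeint} follows by induction.

By \eqref{logcond}, the function $h(v):=2\beta^pv^p\log(T/(\gep v^2))$ has a finite integral $H:=\int_{(0,q)}h\,\dd\gl$. Choose $\delta\in(0,q)$ with $\int_{(0,\delta)}h\,\dd\gl\le\frac12$. In a chain of $\cG$, the atoms with mark at least $\delta$ are separated in time by $\gep\delta^2$ from each other and from $0$. Their number $n$ is thus at most $N:=T/(\gep\delta^2)$, and
\[
\int_\cG w^p\,\dd m\le\sum_{0\le n\le N}\ \sum_{k\ge n}\binom kn H^n\,2^{-(k-n)}=\sum_{0\le n\le N}2^{n+1}H^n<\infty.
\]
This proves \eqref{twobounds}.\qed

\appendix

\section{Degeneracy for stable noise above the critical exponent}\label{app}

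The next statement, a special case of a result of~\cite{BL}, covers the $\alpha$-stable noise with $1+\frac2d\le\alpha<2$. We use the counting statistic of \cite[\S5.2]{BL} in a fractional moment bound of the type found in~\cite{La}.

\begin{proposition}
If $\mu<\infty$ and $\int_{(0,1)}v^{1+\frac2d}\gl(\dd v)=\infty$, then $\cZ^a\to0$ almost surely.
\end{proposition}

\begin{proof}
Since $\E[\cZ^1]=e^{\beta T\mu}<\infty$, the limit $\cZ$ exists by Lemma~\ref{lem:mart}. Fix $R>0$ and set
\[
D:=\big\{(t,x,v)\in\X:\ a\vee t^{d/2}\le v<1,\ \|x\|\le R\sqrt t\big\},\qquad n_a:=\int_{[a,1)}v\,(T\wedge v^{2/d})\,\gl(\dd v).
\]
Then $n_a\to\infty$, and $N:=|\go\cap D|$ is a Poisson variable with mean at most $(2R)^dn_a$. Let $\theta:=n_a^{-2/3}$. Applying \eqref{mecke} and writing the space integrals as an expectation under $\bQ$, we get
\begin{align*}
\E[e^{-\theta N}\cZ^a]&=\E[e^{-\theta N}]\,e^{-\beta T\kappa_a}\int_{\cP_{[a,\infty)}}w(\sigma)e^{-\theta|\sigma\cap D|}\,m(\dd\sigma)\\
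&=\E[e^{-\theta N}]\,e^{\beta T\mu}\,\bQ\big[e^{-\beta(1-e^{-\theta})X}\big],
\end{align*}
where $X:=\int_0^T\!\int v\,\ind_D(t,B_t,v)\,\gl(\dd v)\,\dd t$. We have $0\le X\le n_a$ and $\bQ[n_a-X]=\pi_Rn_a$, with $\pi_R:=\bQ(\|B_T\|>R\sqrt T)$. Hence $\bQ(X<n_a/2)\le2\pi_R$, and the Cauchy--Schwarz inequality gives
\[
\E\big[\sqrt{\cZ^a}\big]^2\le\E[e^{\theta N}]\,\E[e^{-\theta N}]\,e^{\beta T\mu}\big(2\pi_R+e^{-\beta(1-e^{-\theta})n_a/2}\big).
\]
As $a\to0$, we have $\theta n_a\to\infty$ and $\E[e^{\theta N}]\E[e^{-\theta N}]=e^{2(\cosh\theta-1)\E[N]}\to1$. By Fatou's lemma $\E[\sqrt\cZ]^2\le2e^{\beta T\mu}\pi_R$, and we let $R\to\infty$.
\end{proof}

\end{document}
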